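\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A closest-pair proof]{A closest-pair proof of the characterization of
finite multipermutation solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachiller, Ced\'o and Vendramin proved that a finite non-degenerate involutive
solution $(X,r)$ of the Yang--Baxter equation is a multipermutation solution if
and only if its structure group is left orderable, if and only if that group is
poly-$\Z$. We give a short proof from the definitions. A left order provides a
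distance on $X$ for which $\sigma_x(z)$ and $\sigma_y(z)$ are strictly closer
than $x$ and $y$ whenever $x\ne y$. Hence every retraction identifies a closest
pair not yet identified. The proof uses no braces and no theory of Bieberbach
groups or of ordered groups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{solution} is a finite non-empty set $X$ with a map
$r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\gamma_y(x))$, such that all
$\sigma_x$ and $\gamma_y$ are permutations of $X$, $r^2=\id$, and
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
Its \emph{structure group} is
\[
G=G(X,r)=\langle X\mid xy=uv\text{ whenever }r(x,y)=(u,v)\rangle .
\]
Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$ gives a quotient solution
$\Ret(X,r)$, the \emph{retraction}. One calls $(X,r)$ a \emph{multipermutation
solution} if some iterate $\Ret^m(X,r)$ has only one element. These notions are
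due to Etingof, Schedler and Soloviev \cite{ESS}.

A \emph{left order} on a group is a total order invariant under left
multiplication. A group is \emph{poly-$\Z$} if it has a finite subnormal series
with infinite cyclic factors.

\begin{thm}[{Bachiller--Ced\'o--Vendramin \cite[Theorem 2.1]{BCV}}]
\label{thm:main}
For a solution $(X,r)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(X,r)$ is a multipermutation solution;
\item[(b)] $G(X,r)$ is left orderable;
\item[(c)] $G(X,r)$ is poly-$\Z$.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
Jespers and Okni\'nski proved (a)$\Rightarrow$(c)
\cite[Proposition 4.2]{JO}; see also Chouraqui \cite{Ch} for
(a)$\Rightarrow$(b). The implication (c)$\Rightarrow$(b) is classical. The
difficulty lies in (b)$\Rightarrow$(a). Its proof in \cite{BCV} rests on the
following results:
\begin{itemize}
\item $G$ is a Bieberbach group (Gateva-Ivanova and Van den Bergh \cite{GV});
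\item a left orderable Bieberbach group is poly-$\Z$, and all its non-trivial
subgroups have non-trivial centre (Farkas \cite[Theorem 23]{Fa});
\item $G$ is a brace, and its right powers $G^{(m)}$ are ideals
(\cite{ESS} and Rump \cite{Ru});
\item if the solution attached to the brace $G$ is a multipermutation solution,
then so is $(X,r)$ (Gateva-Ivanova \cite{GI});
\item the solution attached to a brace is a multipermutation solution exactly
when some right power of the brace vanishes (Ced\'o, Gateva-Ivanova and
Smoktunowicz \cite{CGS}).
\end{itemize}
With these tools, \cite{BCV} shows that if (a) fails, then some $G^{(m)}$ is a
non-trivial group with trivial centre. Lebed and Vendramin \cite{LV} later added
a fourth equivalent condition, that $G$ is diffuse. Work on the unique product
property \cite{ALV,Di} quotes Theorem~\ref{thm:main} from \cite{BCV}, and I know
of no earlier proof simpler than the one given there.

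\subsection*{What is new}
The new contribution is the proof of (b)$\Rightarrow$(a) in
Section~\ref{sec:hard}. It replaces the results listed above, and the computation
of the centre, by one identity between affine maps, \eqref{eq:identity}, and the
choice of a closest pair in $X$. Its only input is the standard affine action of
$G$ on $\Z^X$, which is also the starting point of \cite{BCV}. About left orders
we use only two immediate facts: a product of elements $>1$ is $>1$, and
consequently, for $n\ge1$, we have $g>1$ if and only if $g^n>1$.

Section~\ref{sec:easy} gives the known short arguments for the other two
implications. The appendix reproves the standard facts from \cite{ESS}, so that
no step depends on a citation.

\section{The affine action}

Let $V=\Z^X$, with basis $(e_x)_{x\in X}$, and let $\Sym(X)$ act on $V$ by
permuting the basis. Write $t_v$ for the translation $p\mapsto p+v$ of $V$. The
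bijective $1$-cocycle of \cite[Section 2]{ESS} can be stated as follows.

\begin{prop}\label{prop:action}
The formula $x(p)=e_x+\sigma_xp$, for $x\in X$ and $p\in V$, defines a simply
transitive action of $G$ on $V$.
\end{prop}

We therefore regard $G$ as a group of affine maps of $V$. Distinct elements of
$X$ are distinct in $G$, because $x(0)=e_x$. Taking linear parts is a
homomorphism $G\to\Sym(X)$, and its kernel $T$ consists of the translations in
$G$. Let $N=[G:T]$, a finite number. By simple transitivity, $T$ has exactly $N$
orbits on $V$. These are the cosets of the subgroup $\{v:t_v\in G\}$, which thus
has index $N$ in $V$. Hence
\begin{equation}\label{eq:N}
g^N\text{ is a translation for all }g\in G,
\qquad t_{Nv}\in G\text{ for all }v\in V.
\end{equation}

\section{Left orderable implies multipermutation}\label{sec:hard}

Let $<$ be a left order on $G$. Pull it back to $V$ along the injective
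homomorphism $v\mapsto t_{Nv}$:
\[
v\prec w\iff t_{Nv}<t_{Nw}.
\]
This makes $V$ a totally ordered abelian group. The key observation is that a
positive element of $G$ moves every point of $V$ forward.

\begin{lem}\label{lem:forward}
If $h\in G$ and $h>1$, then $h(p)\succ p$ for every $p\in V$.
\end{lem}

\begin{proof}
Let $L$ be the linear part of $h$, and put $v=h(p)-p$. By \eqref{eq:N} we can
write $h^N=t_a$, where
\[
a=h^N(p)-p=v+Lv+\dots+L^{N-1}v.
\]
Each $L^iv$ is congruent to $v$ modulo $(1-L)V$, so $Nv=a+(1-L)q$ for some
$q\in V$. Consider the conjugate
\[
k=t_{Nq}\,h\,t_{Nq}^{-1}=t_{N(1-L)q}\,h,
\]
which lies in $G$ by \eqref{eq:N}. Since translations commute, $k^N=h^N>1$, and
so $k>1$. Therefore
\begin{equation}\label{eq:identity}
(t_{Nv})^N=t_{N(1-L)q}\,t_{Na}=t_{N(1-L)q}\,h^{N^2}=k\,h^{N^2-1}>1 .
\end{equation}
Thus $t_{Nv}>1$, that is, $v\succ0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
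For $x,y\in X$, let $d(x,y)$ be the larger of $e_x-e_y$ and $e_y-e_x$ in
$(V,\prec)$. We claim that
\begin{equation}\label{eq:contract}
d\bigl(\sigma_x(z),\sigma_y(z)\bigr)\prec d(x,y)
\qquad\text{for all $x,y,z\in X$ with $x\ne y$.}
\end{equation}
By symmetry we may assume $xy^{-1}>1$. Lemma~\ref{lem:forward}, applied to
$xy^{-1}$ at the point $y(p)$, gives $x(p)\succ y(p)$. In other words,
\[
e_x-e_y\succ\sigma_yp-\sigma_xp\qquad\text{for all }p\in V.
\]
Taking $p=e_z$ and $p=-e_z$ proves \eqref{eq:contract}.

Write $x\sim_m y$ if $x$ and $y$ have the same image in $\Ret^m(X,r)$. By the
definition of the retraction,
\[
x\sim_{m+1}y\iff\sigma_x(z)\sim_m\sigma_y(z)\text{ for all }z\in X.
\]
The relations $\sim_m$ increase with $m$ and $X$ is finite, so we can fix $m$
such that $\sim_m$ and $\sim_{m+1}$ coincide. Suppose that $\Ret^m(X,r)$ has more
than one element. Among the finitely many pairs with $x\not\sim_m y$, choose one
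with $d(x,y)$ least. By \eqref{eq:contract} and minimality,
$\sigma_x(z)\sim_m\sigma_y(z)$ for all $z$. Hence $x\sim_{m+1}y$, a
contradiction.
\end{proof}

\section{The other two implications}\label{sec:easy}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
Following Jespers and Okni\'nski, we use induction on the number of retractions
needed to reach one point. If $|X|=1$, then $G\cong\Z$. Otherwise
$\overline G=G(\Ret(X,r))$ is poly-$\Z$ by induction. Let
$\varphi\colon G\to\overline G$ be the surjection sending each $x\in X$ to its
class $\bar x$.

The assignment $\bar x\mapsto\sigma_x\in\Sym(X)$ is well defined. It respects the
defining relations of $\overline G$, since these are the images of the defining
relations of $G$. So the linear-part homomorphism $G\to\Sym(X)$ factors through
$\varphi$. Hence $\ker\varphi$ consists of translations, and is free abelian of
finite rank. Since $\ker\varphi$ and $\overline G$ are poly-$\Z$, so is $G$.
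\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}]
Take a series $1=G_0\lhd\dots\lhd G_n=G$ and fix isomorphisms
$G_i/G_{i-1}\cong\Z$. Each $g\ne1$ lies in exactly one set
$G_i\setminus G_{i-1}$; call $g$ positive if its image in $G_i/G_{i-1}$ is
positive. Exactly one of $g$ and $g^{-1}$ is positive, and a product of positive
elements is positive. Declaring $f<g$ when $f^{-1}g$ is positive therefore
defines a left order.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Lemma~\ref{lem:forward}, applied to $g$ or to $g^{-1}$, shows that $g>1$ if and
only if $g(0)\succ0$. Thus the bijection $g\mapsto g(0)$ carries the positive
cone of any left order on $G$ onto the positive cone of a group order on $\Z^X$.
\end{rem}

\appendix
\section{Proofs of the standard facts}

Nothing in this appendix is new; see \cite{ESS,GV}. Suppose $r(x,y)=(u,v)$. The
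definition of $\sigma$, involutivity, and the first coordinate of the braid
relation give, respectively,
\begin{equation}\label{eq:basic}
u=\sigma_x(y),\qquad x=\sigma_u(v),\qquad\sigma_x\sigma_y=\sigma_u\sigma_v .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
By \eqref{eq:basic}, both $xy$ and $uv$ act as
$p\mapsto e_x+e_u+\sigma_x\sigma_yp$. So the action is well defined.

\emph{The stabilizer of $0$ is trivial.} A positive word $x_1\cdots x_n$ sends
$0$ to $e_{s_1}+\dots+e_{s_n}$, where
$s_i=\sigma_{x_1}\cdots\sigma_{x_{i-1}}(x_i)$. The sequence $(s_1,\dots,s_n)$
determines the word. By \eqref{eq:basic}, applying a defining relation in
positions $i,i+1$ swaps $s_i$ and $s_{i+1}$ and leaves the other terms unchanged.
If two positive words agree at $0$, their sequences are rearrangements of each
other, so the words are equal in $G$.

Given $y,v\in X$, put $x=\gamma_y^{-1}(v)$ and $u=\sigma_x(y)$. Then $xy=uv$,
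that is, $yv^{-1}=x^{-1}u$. This rule moves inverse letters to the left, so every
$g\in G$ can be written as $w_1^{-1}w_2$ with $w_1,w_2$ positive words, possibly
empty. If $g(0)=0$, then $w_1(0)=w_2(0)$, and so $g=1$.

\emph{The action is transitive.} Since the stabilizer of $0$ is trivial, the
$|X|$ points $x^{-1}(0)=-e_{\sigma_x^{-1}(x)}$ are distinct. Hence they are all
the points $-e_z$. Also $z(0)=e_z$. So the orbit of $0$ contains every neighbour
of $0$ in the grid graph on $V$, whose edges join $p$ to $p\pm e_z$. As $G$ acts
by automorphisms of this connected graph, the orbit is all of $V$.
\end{proof}

\begin{proof}[Proof that $\Ret(X,r)$ is a well-defined solution]
Write $x\sim y$ if $\sigma_x=\sigma_y$. By \eqref{eq:basic},
\[
\sigma_x\sigma_{\sigma_x^{-1}(u)}=\sigma_u\sigma_{\sigma_u^{-1}(x)}
\qquad\text{for all }x,u\in X.
\]
The right side depends on $u$ only through $\sigma_u$. So $\sigma_x^{-1}$
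preserves $\sim$, and so does $\sigma_x$, which is a positive power of
$\sigma_x^{-1}$. Hence the classes of $\sigma_x(y)$ and of
$\gamma_y(x)=\sigma_{\sigma_x(y)}^{-1}(x)$ depend only on the classes of $x$ and
$y$. The map induced by $r$ inherits involutivity and the braid relation. The
maps induced by $\sigma_x$ and $\gamma_y$ are surjections from a finite set to
itself, hence permutations.
\end{proof}

\end{document}
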